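\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=1pt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\W}{\mathcal W}
\newcommand{\der}{\mathsf D}
\newcommand{\PP}{\mathsf P}
\newcommand{\JJ}{\mathsf J}
\newcommand{\dd}{\mathrm d}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rD}{\overrightarrow{\Delta}}
\newcommand{\lD}{\overleftarrow{\Delta}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{Derivations of Arbitrary VB-Groupoids and Algebroids}
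\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esposito, Tortorella and Vitagliano identified the infinitesimal automorphisms of a trivial-core or full-core VB-groupoid with the multiplicative sections of its gauge algebroid, and conjectured that the gauge algebroid of any VB-groupoid is a higher VB-groupoid. We remove the assumption on the core: the infinitesimal automorphisms of every VB-groupoid/algebroid are the multiplicative sections of a canonical groupoid/algebroid of derivations, and we determine exactly when the latter is smooth. We then show that the conjecture is false if the higher structure is required to be natural and to extend that of the endomorphism bundle. It becomes true, with no hypotheses, once the gauge algebroid is replaced by its dual.
\end{abstract}

\tableofcontents

\section*{Introduction}

A vector field on a Lie groupoid $G\rightrightarrows M$ generates automorphisms exactly when it is a groupoid morphism $G\to TG$ \cite{MX}. For a VB-groupoid $(\W\rightrightarrows E;G\rightrightarrows M)$, vector fields are replaced by derivations of $\W\to G$, that is, by sections of the gauge algebroid $\der\W$. The derivations generating automorphisms are called \emph{multiplicative}. Esposito, Tortorella and Vitagliano \cite{ETV} proved that, if either the core $C$ or the side $E$ is zero, then $\der\W$ is a VB-groupoid whose multiplicative sections are the multiplicative derivations. They also proved the analogue for VB-algebroids. Their assumption selects the VB-groupoids coming from ordinary representations, and it excludes most tangent and cotangent groupoids. For the general case they conjectured, at the end of \cite[Section 3]{ETV}, that $\der\W$ is part of a simplicial vector bundle over the nerve of $G$, as its subbundle $\End\W=\W^*\otimes\W$ is.

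Our first aim is to extend the theorems of \cite{ETV} to all VB-groupoids and algebroids. Let $\partial:C\to E$ be the core-anchor, and consider the vector bundle map
\[
\kappa:\der C\times_{TM}\der E\longrightarrow\Hom(C,E),\qquad
(\square_C,\square_E)\longmapsto\square_E\circ\partial-\partial\circ\square_C .
\]
We show that the derivations preserving the kernels of the source and of the target form a groupoid $\PP\W\rightrightarrows\ker\kappa$, whose multiplicative sections are the multiplicative derivations (Theorem \ref{thm:groupoid}). When $C=0$ or $E=0$, this is the gauge VB-groupoid of \cite{ETV}. In general it is a smooth VB-groupoid if and only if $\kappa$ has constant rank, a condition strictly weaker than $\partial$ having constant rank. When the condition fails, no smooth simplicial vector bundle can take the place of $\PP\W$ (Theorem \ref{thm:smooth}). There is a parallel construction for VB-algebroids, compatible with the Lie functor (Theorem \ref{thm:algebroid} and Proposition \ref{prop:lie}).

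Our second aim is to decide the conjecture. It is stated informally in \cite{ETV}, and some requirement must be added to give it content, because any connection in $\W$ identifies $\der\W$ with $TG\oplus(\W^*\otimes\W)$. We ask that the structure be \emph{natural}, i.e.~preserved by the automorphisms of $\W$, as the tangent groupoid, the tensor product and the gauge VB-groupoids of \cite{ETV} are. If $\dim M>0$, a natural structure compatible with that of $\W^*\otimes\W$ exists if and only if $\partial=0$ (Theorem \ref{thm:tensor}). Dropping the compatibility does not help: under a mild condition at a single point, every natural structure has zero bundle of objects (Theorem \ref{thm:nogo}). On the other hand, the \emph{dual} of $\der\W$ is always the bundle of arrows of a natural higher VB-groupoid, whose linear $1$-cocycles are the multiplicative derivations (Theorem \ref{thm:dual}). It is an ordinary VB-groupoid precisely in the two cases treated in \cite{ETV}.

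Several works are close to ours. Higher VB-groupoids were developed by del Hoyo and Trentinaglia \cite{dHT}, and their tensor products and duals are discussed by Ronchi \cite{Ro}. Building on the frame bundles of Cattafi and Garmendia \cite{CG}, Obster \cite{Ob} attaches a general linear double groupoid to a VB-groupoid with $\partial$ of constant rank. In that case we expect $\PP\W$ to be its infinitesimal counterpart, but we neither prove nor use this. Obster also describes morphisms as $1$-cocycles in a $3$-term representation up to homotopy. Our construction of the dual structure combines two known tools: the bilinear functions on a double vector bundle \cite{CLS,MP}, and the double linear structure of the cotangent groupoid $T^*\W$, noticed in \cite{ETV} and used by La Pastina and Vitagliano to compute linear deformation cohomology \cite{LV,LP}. The idea of encoding multiplicative tensors in multiplicative functions is developed in \cite{BD}.

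The paper has three sections. Section \ref{sec:prel} fixes the notation. Section \ref{sec:sections} deals with multiplicative sections, first for groupoids and then for algebroids. Section \ref{sec:higher} is devoted to the conjecture.

\section{Preliminaries}\label{sec:prel}

Manifolds are Hausdorff and $M$ is connected. The material in this section can be found in \cite{Mac,BCH,GM1,GM2,ETV,dHT}.

\subsection{VB-groupoids and algebroids}

Let $(\W\rightrightarrows E;G\rightrightarrows M)$ be a VB-groupoid. We write $s,t$ for the source and target of $G$, and $\tilde s,\tilde t,\tilde m,\tilde i$ for the source, target, multiplication and inversion of $\W$. The core is $C=\ker\tilde s|_M$ and the core-anchor is $\partial=\tilde t|_C$. The maps
\[
r:t^*C\to\W,\quad r(g,c)=c\cdot 0_g,\qquad l:s^*C\to\W,\quad l(g,c)=0_g\cdot c^{-1}
\]
are isomorphisms onto $\ker\tilde s$ and $\ker\tilde t$, respectively. They are exchanged by $\tilde i$, and they satisfy $\tilde t\,r=\partial$ and $\tilde s\,l=\partial$. For $\chi\in\Gamma(C)$ we abbreviate $r\chi=r(t^*\chi)$ and $l\chi=l(s^*\chi)$. On $\W|_M=C\oplus E$ we have
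\begin{equation}\label{eq:units}
\tilde s(c,e)=e,\quad\tilde t(c,e)=\partial c+e,\quad r(c)=(c,0),\quad l(c)=(-c,\partial c).
\end{equation}

The dual VB-groupoid $\W^*\rightrightarrows C^*$ has core $E^*$, source $\xi\mapsto-\xi\circ l$ and target $\xi\mapsto\xi\circ r$. Its units form the annihilator of $E$. The graph of its multiplication is obtained from the annihilator of the graph $\{(w_1,w_2,w_1w_2)\}\subset\W^3$ by changing the sign of the third entry. The cotangent groupoid of a Lie groupoid is the dual of its tangent groupoid.

A VB-algebroid is denoted $(W\Rightarrow E;A\Rightarrow M)$, and $\rho$ is the anchor of $A$. The linear sections of $W\to E$ are the sections of the \emph{fat algebroid} $\widehat A$, an extension
\[
0\longrightarrow\Hom(E,C)\longrightarrow\widehat A\longrightarrow A\longrightarrow0 .
\]
The VB-algebroid of $\W$ has the same core and core-anchor as $\W$.

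\subsection{Derivations}

Let $V\to N$ be a vector bundle. An element of $\der_xV$ is a linear map $\Delta:\Gamma(V)\to V_x$, together with a \emph{symbol} $\sigma(\Delta)\in T_xN$, such that $\Delta(fv)=\sigma(\Delta)(f)v_x+f(x)\Delta v$. It is encoded by the map
\[
X_\Delta:V_x\to TV,\qquad X_\Delta(v_x)=\dd v(\sigma(\Delta))-(\Delta v)^\uparrow_{v_x},\qquad v\in\Gamma(V),
\]
where $\uparrow$ is the vertical lift. In this way one obtains all the right inverses of $TV\to V$ over $V_x$ that are linear maps into a fiber of $TV\to TN$. We say that $\Delta$ \emph{preserves} a subbundle $U\subset V$ if $\Delta\Gamma(U)\subset U_x$.

Let $\phi:V\to V'$ be a vector bundle morphism covering $\phi_0$. Then $\Delta\in\der_xV$ and $\Delta'\in\der_{\phi_0(x)}V'$ are \emph{$\phi$-related} if $\dd\phi\circ X_\Delta=X_{\Delta'}\circ\phi$. Equivalently, $\dd\phi_0(\sigma(\Delta))=\sigma(\Delta')$ and $\phi\Delta=\Delta'\phi$. Here and below, $\Delta'$ is extended to sections of $\phi_0^*V'$ by the Leibniz rule with symbol $\sigma(\Delta)$. If $\phi$ is fiberwise onto, then $\Delta$ is related to some $\Delta'$ if and only if it preserves $\ker\phi$, and in this case $\Delta'$ is unique.

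\begin{definition}[Multiplicative and IM derivations]
Let $f:H\to G$ be a Lie groupoid morphism. A smooth lift $\Delta:H\to\der\W$ of $f$ is a \emph{multiplicative derivation along $f$} if
\[
X_\Delta:H\times_G\W\to T\W,\qquad(h,w)\mapsto X_{\Delta_h}(w)
\]
is a groupoid morphism. Likewise, let $f:B\to A$ be a Lie algebroid morphism, and let $\der W$ be the gauge algebroid of $W\to A$. A smooth lift $\Delta:B\to\der W$ of $f$ is an \emph{IM derivation along $f$} if $X_\Delta:B\times_AW\to TW$ is a Lie algebroid morphism to $TW\Rightarrow TE$.
\end{definition}

For $f=\mathrm{id}$ these are the multiplicative and the IM derivations of \cite{ETV}, namely those generating flows of automorphisms (see \cite{MX} and \cite[Section 2.2]{ETV}).

A section $\tilde a$ of $\widehat A$ gives a right invariant vector field $\overrightarrow{\tilde a}$ on $\W$ and a left invariant one $\overleftarrow{\tilde a}=\tilde i_*\overrightarrow{\tilde a}$. Both are linear, so they correspond to derivations $\rD_{\tilde a}$ and $\lD_{\tilde a}$. The sum $\delta\tilde a=\rD_{\tilde a}+\lD_{\tilde a}$ is multiplicative, and is called an \emph{internal derivation}. For $f\in C^\infty(M)$ and $\psi\in\Gamma(\Hom(E,C))$,
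\begin{equation}\label{eq:internal}
\delta(f\tilde a)=(t^*f)\rD_{\tilde a}+(s^*f)\lD_{\tilde a},\qquad
\rD_\psi=-r\psi\tilde t,\qquad\lD_\psi=-l\psi\tilde s .
\end{equation}
The second formula follows from $(1_{\tilde tw}+c)\cdot w=w+r(c)$, and the third from the second by inversion.

\subsection{Higher VB-groupoids}

Let $V_\bullet$ be a simplicial vector bundle over the nerve $G^{(\bullet)}$. Fix $\gamma\in G^{(n)}$, with $n\geq1$. For a non-empty subset $T$ of $[n]=\{0,\dots,n\}$, let $V_T$ be the fiber over the face of $\gamma$ with vertices $T$. The space of \emph{$k$-horns over $\gamma$} is the inverse limit of the $V_T$ over all $T$ with $k\in T\neq[n]$.

\begin{definition}[Higher VB-groupoid]
We call $V_\bullet$ a \emph{higher VB-groupoid} if the restriction maps from $V_{[n]}$ to the spaces of horns are all onto. Its \emph{order} is at most $N$ if they are bijective for $n>N$.
\end{definition}

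These are the higher vector bundles of \cite{dHT}. Those of order at most $1$ are the nerves of VB-groupoids. We denote by $\mathcal T_\bullet=(\W^*)^{(\bullet)}\otimes\W^{(\bullet)}$ the levelwise tensor product, so that $\mathcal T_0=\Hom(C,E)$ and $\mathcal T_1=\End\W$.

\section{Multiplicative sections for an arbitrary core}\label{sec:sections}

\subsection{Derivations of the core-anchor}

Put $\der(C,E)=\der C\times_{TM}\der E$. For $\square=(\square_C,\square_E)$ in $\der(C,E)$, the operator $\kappa(\square)=\square_E\partial-\partial\square_C$ is tensorial. We set
\[
\der_\partial=\ker\big(\kappa:\der(C,E)\to\Hom(C,E)\big).
\]

\begin{remark}\label{rem:rank}
At a point $x$, the map $\kappa$ sends the pairs of endomorphisms onto the space of those $\Psi$ with $\Psi(\ker\partial_x)\subset\im\partial_x$. Hence $\kappa_x$ has the same cokernel as the induced map
\[
T_xM\longrightarrow\Hom(\ker\partial_x,\coker\partial_x),
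\]
which in local frames comes from differentiating the matrix of $\partial$. This map vanishes if $\partial$ has constant rank, as one sees by applying $\kappa(\square)$ to sections of $\ker\partial$. It is onto at every point if $\partial$ is transverse to the rank strata of $\Hom(C,E)$. In both cases $\kappa$ has constant rank. The tangent groupoid of the action groupoid of $\mathbb R$ on $\mathbb R$ by dilations, where $\partial$ is multiplication by $x$, falls in the second case and not in the first.
\end{remark}

\subsection{VB-groupoids}

\begin{definition}[Projectable derivations]
A derivation $\Delta\in\der_g\W$ is \emph{projectable} if it preserves both $\ker\tilde s$ and $\ker\tilde t$. We denote by $\PP\W\subset\der\W$ the set of projectable derivations.
\end{definition}

A projectable derivation at $g$ has a \emph{source} $\mathsf s\Delta=\square$ at $s(g)$ and a \emph{target} $\mathsf t\Delta=\square'$ at $t(g)$. They are the elements of $\der(C,E)$, with symbols $\dd s(\sigma(\Delta))$ and $\dd t(\sigma(\Delta))$, defined by
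\begin{align}
\tilde s\Delta&=\square_E\tilde s,&\Delta(l\chi)&=l(\square_C\chi),\label{eq:source}\\
\tilde t\Delta&=\square'_E\tilde t,&\Delta(r\chi)&=r(\square'_C\chi).\label{eq:target}
\end{align}
Both lie in $\der_\partial$, because $\tilde sl=\partial$ and $\tilde tr=\partial$. Notice that any derivation satisfying \eqref{eq:source} is projectable.

Let $(g,h)\in G^{(2)}$. We call $(\Delta_1,\Delta_2,\Delta_3)\in\der_g\W\times\der_h\W\times\der_{gh}\W$ a \emph{multiplicative triple} if, for all composable $(w_1,w_2)\in\W_g\times\W_h$, the vectors $X_{\Delta_1}(w_1)$ and $X_{\Delta_2}(w_2)$ are composable in $T\W$ and
\begin{equation}\label{eq:triple}
X_{\Delta_1}(w_1)\cdot X_{\Delta_2}(w_2)=X_{\Delta_3}(w_1w_2).
\end{equation}
In other words, $(X_{\Delta_1},X_{\Delta_2},X_{\Delta_3})$ is tangent to the graph of $\tilde m$. In particular, the multiplicative triples over $(g,h)$ form a vector space.

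\begin{lemma}\label{lem:triples}
A pair $(\Delta_1,\Delta_2)$ extends to a multiplicative triple if and only if $\Delta_1,\Delta_2$ are projectable and $\mathsf s\Delta_1=\mathsf t\Delta_2$. In this case $\Delta_3$ is unique and projectable, with $\mathsf s\Delta_3=\mathsf s\Delta_2$ and $\mathsf t\Delta_3=\mathsf t\Delta_1$.
\end{lemma}

\begin{proof}
The composability condition says that $\dd\tilde s\,X_{\Delta_1}(w_1)=\dd\tilde t\,X_{\Delta_2}(w_2)$ whenever $\tilde sw_1=\tilde tw_2$. Since $\tilde s$ and $\tilde t$ are fiberwise onto, it holds exactly when $\Delta_1$ is $\tilde s$-related, and $\Delta_2$ is $\tilde t$-related, to the same derivation of $E$.

Assume this. Then $(\Delta_1,\Delta_2)$ acts componentwise as a derivation $\Delta_{12}$ of $\W^{(2)}\to G^{(2)}$, and \eqref{eq:triple} says that $\Delta_{12}$ is $\tilde m$-related to $\Delta_3$. So $\Delta_3$ exists if and only if $\Delta_{12}$ preserves $\ker\tilde m$, and it is then unique. The subbundle $\ker\tilde m$ is spanned by the sections $(l\chi,r\chi)$, with $\chi\in\Gamma(C)$. It is therefore preserved exactly when $\Delta_1$ preserves $\ker\tilde t$, $\Delta_2$ preserves $\ker\tilde s$, and the two induced derivations of $C$ agree. This proves the first claim.

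Now let $\square=\mathsf s\Delta_2$. From $\tilde s\circ\tilde m=\tilde s\circ\mathrm{pr}_2$ we get $\tilde s\Delta_3=\square_E\tilde s$. Moreover, $\tilde m$ maps the section $(0,l\chi)$ to the pull-back of $l\chi$. Hence
\[
\Delta_3(l\chi)=0_g\cdot\Delta_2(l\chi)=l(\square_C\chi).
\]
So $\Delta_3$ is projectable with source $\square$. The target is computed in the same way from the sections $(r\chi,0)$.
\end{proof}

In the situation of the lemma we write $\Delta_3=\Delta_1\cdot\Delta_2$.

\begin{theorem}\label{thm:groupoid}
Let $(\W\rightrightarrows E;G\rightrightarrows M)$ be any VB-groupoid.
\begin{enumerate}
\item $\PP\W\rightrightarrows\der_\partial$ is a groupoid over $G\rightrightarrows M$. Its structure maps are restrictions of smooth vector bundle morphisms, and the symbol $\PP\W\to TG$ is a groupoid morphism.
\item The following sequence is exact over every point of $G$:
\begin{equation}\label{eq:core}
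0\longrightarrow t^*\widehat A\overset{\rD}{\longrightarrow}\PP\W\overset{\mathsf s}{\longrightarrow}s^*\der_\partial\longrightarrow0 .
\end{equation}
\item A smooth lift $H\to\der\W$ of a morphism $f:H\to G$ is a multiplicative derivation along $f$ if and only if it is a groupoid morphism into $\PP\W$. In particular, the multiplicative derivations of $\W$ are the multiplicative sections of $\PP\W\to G$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{i.)} Associativity follows from \eqref{eq:triple} and associativity in $T\W$. Projecting \eqref{eq:triple} to $TG$ shows that the symbol preserves products.

For $\square\in\der_\partial$, let $1_\square$ be the derivation that restricts a section of $\W$ to $M$ and then applies $\square_C\oplus\square_E$. By \eqref{eq:units} and $\kappa(\square)=0$, it is projectable with source and target $\square$. The vector $X_{1_\square}(1_e)$ is the unit of $T\W$ at $X_{\square_E}(e)$. Taking $w_1$ or $w_2$ to be a unit in \eqref{eq:triple}, we see that $1_\square$ is a two-sided unit.

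Let $\Delta^{-1}$ be the derivation $\tilde i$-related to $\Delta$. It is projectable, with source and target exchanged. The product $\Delta\cdot\Delta^{-1}$ has target $\mathsf t\Delta$, so by \eqref{eq:target} the maps $X_{\Delta\cdot\Delta^{-1}}$ and $X_{1_{\mathsf t\Delta}}$ agree on $C$. They also agree on $E$, because $X_{\Delta\cdot\Delta^{-1}}(ww^{-1})=X_\Delta(w)\cdot X_\Delta(w)^{-1}$. Thus $\Delta\cdot\Delta^{-1}=1_{\mathsf t\Delta}$. Exchanging $\Delta$ and $\Delta^{-1}$ gives the other inverse law.

Unit and inversion are visibly restrictions of vector bundle morphisms. Choose a right inverse $j$ of $\tilde s:\W\to s^*E$ and a left inverse $\pi$ of $l$. Then $\mathsf s\Delta=(\pi\Delta l,\tilde s\Delta j)$, and this formula makes sense on the whole of $\der\W$. The target is similar. Finally, choose a right inverse $j'$ of $\tilde m$ over $G^{(2)}$, and a projection $\pi'$ of $\mathrm{pr}_1^*\W\oplus\mathrm{pr}_2^*\W$ onto $\W^{(2)}$. Then $\Delta_1\cdot\Delta_2=\tilde m\pi'(\Delta_1\oplus\Delta_2)j'$, which makes sense for all pairs with composable symbols.

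\textit{ii.)} Let $g\in G$, let $x=s(g)$, and take $\square\in\der_\partial$ at $x$. Choose any $\Delta\in\der_g\W$ with $\dd s(\sigma(\Delta))=\sigma(\square)$. The errors in \eqref{eq:source},
\[
\alpha=\square_E\tilde s-\tilde s\Delta\in\Hom(\W_g,E_x),\qquad
\beta=l\square_C-\Delta l\in\Hom(C_x,\W_g),
\]
satisfy $\alpha l-\tilde s\beta=\kappa(\square)=0$. Hence the endomorphism $\Phi=j\alpha+\beta\pi-j\alpha l\pi$ has $\tilde s\Phi=\alpha$ and $\Phi l=\beta$. So $\Delta+\Phi$ is projectable with source $\square$.

Next, $\overrightarrow{\tilde a}$ is tangent to the $\tilde s$-fibers, so $\rD_{\tilde a}$ is $\tilde s$-related to zero. Let $\varepsilon\mapsto k_\varepsilon$ be a curve in $s^{-1}(t(g))$ that starts at the unit, with velocity the projection of $\tilde a$ to $A_{t(g)}$. The value of $\overrightarrow{\tilde a}$ at $l(g,c)$ is the velocity of $0_{k_\varepsilon}\cdot l(g,c)=l(k_\varepsilon g,c)$. This means that $\rD_{\tilde a}(l\chi)=0$. Thus $\rD_{\tilde a}$ is projectable with zero source.

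Conversely, suppose that $\mathsf s\Delta=0$. Subtracting some $\rD_{\tilde a}$ with the same symbol, we are left with an endomorphism $\Phi$ such that $\tilde s\Phi=0$ and $\Phi l=0$. Then $\Phi=-r\psi\tilde t=\rD_\psi$ for a unique $\psi$. The same uniqueness shows that $\rD$ is injective.

\textit{iii.)} The map $X_\Delta$ is a groupoid morphism if and only if $(\Delta_{h_1},\Delta_{h_2},\Delta_{h_1h_2})$ is a multiplicative triple for all $(h_1,h_2)\in H^{(2)}$. Now apply Lemma \ref{lem:triples}.
\end{proof}

\begin{remark}
We have $\PP\W=\der\W$ if and only if $C=0$ or $E=0$. In these cases $\mathsf s$ and $\mathsf t$ are the source and target of \cite[Section 3.2]{ETV}. The products agree too, because a derivation is then determined by its symbol and its source. So Theorem \ref{thm:groupoid} contains the trivial-core and the full-core theorems of \cite{ETV}.
\end{remark}

The only singularities of $\PP\W$ are those of its side $\der_\partial$, and they cannot be avoided.

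\begin{theorem}\label{thm:smooth}
The following conditions are equivalent.
\begin{enumerate}
\item The map $\kappa$ has constant rank.
\item $\PP\W$ is a subbundle of $\der\W$, and $(\PP\W\rightrightarrows\der_\partial;G\rightrightarrows M)$ is a VB-groupoid with core $\widehat A$.
\item There are a simplicial vector bundle $V_\bullet$ over $G^{(\bullet)}$ and a vector bundle map $V_1\to\der\W$ inducing, for every morphism $f:H\to G$, a bijection from the simplicial lifts $H^{(\bullet)}\to V_\bullet$ of $f$ to the multiplicative derivations along $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\PP\W$ is the kernel of the vector bundle map
\[
\der\W\to\Hom(t^*C,s^*E)\oplus\Hom(s^*C,t^*E),\qquad\Delta\mapsto(\tilde s\Delta r,\tilde t\Delta l).
\]
If \textit{i.)} holds, its fibers have constant dimension by \eqref{eq:core}, so it is a subbundle. The structure maps are then vector bundle morphisms. The source is fiberwise onto and covers $s$, hence it is a surjective submersion. This gives \textit{ii.)}. Taking for $V_\bullet$ the nerve of $\PP\W$, we see that \textit{ii.)} implies \textit{iii.)}. Finally, apply \textit{iii.)} to the trivial groupoid $H=\{x\}$. We get a linear isomorphism $(V_0)_x\cong(\der_\partial)_x$ for every $x\in M$, whence \textit{i.)}.
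\end{proof}

\begin{example}
The obstruction is already visible on global sections. Let $G=M=\mathbb R$, let $C$ and $E$ be trivial line bundles, and let $\W=C\oplus E$. Take for $\partial$ the multiplication by a function $\varphi$ that vanishes for $x\leq0$ and is positive for $x>0$. The multiplicative derivations form the $C^\infty(\mathbb R)$-module
\[
\{(X,a,b)\in C^\infty(\mathbb R)^3:X\varphi'+(b-a)\varphi=0\}.
\]
It has rank $3$ over $x<0$ and rank $2$ over $x>0$. But the simplicial sections of any $V_\bullet$ over this $G$ form the module $\Gamma(V_0)$, which has constant rank.
\end{example}

\subsection{VB-algebroids}

Let $(W\Rightarrow E;A\Rightarrow M)$ be a VB-algebroid, not necessarily integrable. We describe Lie algebroids and their morphisms through de Rham differentials \cite{Va}. Choose coordinates $x$ on an open subset of $M$, fiber coordinates $u,v,z$ on $A,E,C$, and a decomposition of $W$ over that subset. Regard $v$ and $z$ as columns. The differential $\dd_W$ of $W\Rightarrow E$ extends $\dd_A$, and
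\[
\dd_Wv=\partial z+\alpha v,\qquad\dd_Wz=\beta z+\omega v,
\]
where $\alpha,\beta$ are matrices of $1$-forms on $A$ and $\omega$ is a matrix of $2$-forms. A dot will denote the tangent lift. The differential of $TW\Rightarrow TE$ extends $\dd_W$ and $\dd_{TA}$, and
\begin{equation}\label{eq:dTW}
\dd_{TW}\dot v=\dot\partial z+\partial\dot z+\dot\alpha v+\alpha\dot v,\qquad
\dd_{TW}\dot z=\dot\beta z+\beta\dot z+\dot\omega v+\omega\dot v .
\end{equation}

For $\Delta\in\der W$ with symbol $(x,u,\dot x,\dot u)$, the map $X_\Delta$ has the form
\[
\dot v=F_Ev+Nz,\qquad\dot z=F_Cz+\Theta v .
\]
Let $\der'W\subset\der W$ consist of the derivations that preserve the subbundle $\{v=0\}\cong A\times_MC$. It is defined by $N=0$. Such a derivation induces derivations of $C$ and $E$, that is, a point of $\der(C,E)$ with coordinates $(x,\dot x,F_C,F_E)$. In these coordinates
\[
\kappa=\dot\partial+\partial F_C-F_E\partial .
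\]
The projection $\der'W\to\der(C,E)$ is a vector bundle with fiber coordinates $(u,\dot u,\Theta)$. This structure does not depend on the choices, since it is the only one for which
\[
\ev:\der'W\times_AW\to TW,\qquad(\Delta,w)\mapsto X_\Delta(w)
\]
is a vector bundle morphism covering a map $\der(C,E)\times_ME\to TE$. Thus $\der'W$ is a double vector bundle. Its core, with fiber coordinates $(\dot u,\Theta)$, is $\widehat A$. We put
\[
\PP W=\der'W|_{\der_\partial}.
\]

Let $\Omega$ be the algebra of forms of the vector bundle $\der'W\to\der(C,E)$, and let $I\subset\Omega$ be the ideal generated by the components of $\kappa$. We regard $\Omega/I$ as the algebra of forms of $\PP W\to\der_\partial$. When $\kappa$ has constant rank, it is so in the usual sense.

A degree $1$ derivation $Q$ of $\Omega$ that extends $\dd_A$ combines with $\dd_W$ into a derivation, again denoted $Q$, of the forms of $\der'W\times_AW$. We call $Q$ \emph{admissible} if
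\[
\mathcal E:=\ev^*\circ\dd_{TW}-Q\circ\ev^*
\]
takes values in the ideal generated by $I$. This expresses that the restriction of $\ev$ to $\PP W\times_AW$ is a Lie algebroid morphism.

\begin{theorem}\label{thm:algebroid}
Let $(W\Rightarrow E;A\Rightarrow M)$ be any VB-algebroid.
\begin{enumerate}
\item Admissible derivations exist. They preserve $I$ and all induce the same operator $\dd_\PP$ on $\Omega/I$. Moreover, $\dd_\PP^2=0$.
\item If $\kappa$ has constant rank, then $\dd_\PP$ makes $(\PP W\Rightarrow\der_\partial;A\Rightarrow M)$ a VB-algebroid with core $\widehat A$.
\item A smooth lift $\Delta:B\to\der W$ of a morphism $f:B\to A$ is an IM derivation along $f$ if and only if it is a Lie algebroid morphism into $\PP W$. The latter means that $\Delta$ is a vector bundle morphism to $\der'W\to\der(C,E)$, that it takes values in $\PP W$, and that $\Delta^*\circ\dd_\PP=\dd_B\circ\Delta^*$. In particular, the IM derivations of $W$ are the IM sections of $\PP W\to A$.
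\end{enumerate}
\end{theorem}

\begin{proof}
\textit{i.)} Work in coordinates first. Let $Q$ act on $x,u,\dot x,\dot u$ as $\dd_{TA}$, and set
\begin{equation}\label{eq:Q}
\begin{aligned}
QF_E&=\dot\alpha+\alpha F_E-F_E\alpha+\partial\Theta,\\
QF_C&=\dot\beta+\beta F_C-F_C\beta+\Theta\partial,\\
Q\Theta&=\dot\omega+\omega F_E-F_C\omega+\beta\Theta+\Theta\alpha .
\end{aligned}
\end{equation}
By the Leibniz rule,
\begin{align*}
Q(F_Ev)&=F_E\partial z+(\dot\alpha+\alpha F_E+\partial\Theta)v,\\
Q(F_Cz+\Theta v)&=(\dot\beta+\beta F_C)z+(\dot\omega+\omega F_E+\beta\Theta)v .
\end{align*}
Comparing with \eqref{eq:dTW}, we find that $\mathcal E\dot v=\kappa z$ and that $\mathcal E$ kills all the other coordinates. As $\mathcal E$ is an odd derivation along $\ev^*$, it follows that $Q$ is admissible.

Next, apply the identity $Q\mathcal E+\mathcal E\dd_{TW}=-Q^2\ev^*$ to $\dot v$ and to $\dot z$. Since $Q^2$ kills $v$ and $z$, we obtain
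\[
(Q\kappa+\kappa\beta-\alpha\kappa)z+\kappa\omega v=-(Q^2F_E)v,\qquad
\omega\kappa z=-(Q^2F_C)z-(Q^2\Theta)v .
\]
Therefore
\[
Q\kappa=\alpha\kappa-\kappa\beta,\qquad Q^2F_E=-\kappa\omega,\qquad Q^2F_C=-\omega\kappa,\qquad Q^2\Theta=0 .
\]
So $QI\subset I$ and $Q^2\Omega\subset I$.

Let $Q'$ be another admissible derivation. Then $Q-Q'$ kills $x$ and $u$, and it maps $\dot x$, $\dot u$, $F_Ev$ and $F_Cz+\Theta v$ into the ideal generated by $I$. Taking the coefficients of $v$ and $z$, we see that it maps every coordinate of $\der'W$ into $I$. Hence $(Q-Q')\Omega\subset I$. Finally, a partition of unity on $M$ glues local admissible derivations into a global one.

\textit{ii.)} The formulas for $Q$ are homogeneous under the simultaneous rescaling of $\dot x,\dot u,F_C,F_E,\Theta$. So the scalar multiplications of $\PP W\to A$ are Lie algebroid morphisms, and this characterizes VB-algebroids \cite{BCH}.

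\textit{iii.)} The components of $\Delta$ are functions on $B$. The map $X_\Delta$ is a vector bundle morphism exactly when $\dot x$ and $F_Ev+Nz$ are constant, and $\dot u$ and $F_Cz+\Theta v$ are linear, along the fibers of the Lie algebroid $B\times_AW$. This amounts to the following conditions: $N=0$; $\dot x,F_C,F_E$ are fiberwise constant on $B$; and $\dot u,\Theta$ are fiberwise linear on $B$. They say that $\Delta$ is a vector bundle morphism into $\der'W$.

Assume this, and put $\mathcal R=\Delta^*Q-\dd_B\Delta^*$. We have $X_\Delta=\ev\circ(\Delta\times\mathrm{id})$. Hence the operator $X_\Delta^*\dd_{TW}-\dd_{B\times_AW}X_\Delta^*$ kills $x,u,v,z$, and its values on $\dot x,\dot u,\dot v,\dot z$ are
\[
\mathcal R\dot x,\qquad\mathcal R\dot u,\qquad(\Delta^*\kappa)z+(\mathcal RF_E)v,\qquad(\mathcal RF_C)z+(\mathcal R\Theta)v .
\]
They all vanish if and only if $\Delta^*\kappa=0$ and $\mathcal R=0$.
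\end{proof}

\begin{remark}
If $C=0$ or $E=0$, then $\PP W=\der W$. For $C=0$, the derivation $Q$ is the differential of the gauge VB-algebroid written in \cite[Section 3.3]{ETV}, whose matrix coordinate is $-F_E$. The general formulas \eqref{eq:Q} are in the spirit of the description by graded derivations sketched at the end of that section.
\end{remark}

\subsection{Differentiation}

\begin{proposition}\label{prop:lie}
Let $W$ be the VB-algebroid of $\W$, and assume that $\kappa$ has constant rank. Then $\PP W$ is canonically isomorphic to the VB-algebroid of $\PP\W$.
\end{proposition}

\begin{proof}
Let $B$ be the Lie algebroid of $\PP\W$. By \eqref{eq:triple}, the evaluation $\PP\W\times_G\W\to T\W$ is a groupoid morphism. The canonical involution of $TT\W$ identifies the Lie algebroid of $T\W$ with $TW$, so we get a Lie algebroid morphism $X:B\times_AW\to TW$. Like the evaluation, $X$ lifts the projection onto the second factor, and it intertwines the scalar multiplications in its two arguments with those of $TW\to W$ and $TW\to TA$. Hence $X=X_\phi$ for a vector bundle map $\phi:B\to\der W$ over $A$. By Theorem \ref{thm:algebroid}, $\phi$ is a VB-algebroid morphism $B\to\PP W$.

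Differentiating the curves $\varepsilon\mapsto X_{1_\square}(\varepsilon c,e)$ shows that $\phi$ is the identity on the side $\der_\partial$. Differentiating the curves $\varepsilon\mapsto X_{\varepsilon\rD_{\tilde a}}(1_e)=\varepsilon\tilde a(e)$, whose velocities are fixed by the involution, shows that it is the identity on the core $\widehat A$. A morphism of double vector bundles that is the identity on the sides and on the core is an isomorphism.
\end{proof}

\section{The gauge algebroid and higher VB-groupoids}\label{sec:higher}

\subsection{Obstructions to a natural structure}

\begin{definition}[Natural structure]
A \emph{natural structure} on $\der\W$ is a simplicial vector bundle $V_\bullet$ over $G^{(\bullet)}$, with $V_1=\der\W$, such that for every VB-groupoid automorphism $\phi$ of $\W$ the induced map $\der\phi$ is the degree $1$ part of an automorphism of $V_\bullet$.
\end{definition}

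We do not require any horn filling, and only the flows of internal derivations will be used to find obstructions. Given a natural structure, let $\Pi:\der_g\W\to\der_{1_{s(g)}}\W$ be the face map $V_1\to V_0$ covering $s$, followed by the degeneracy $V_0\to V_1$. On $\der_{1_x}\W$ it is a projection onto a subspace $S_x\cong(V_0)_x$.

\begin{lemma}\label{lem:L}
Let $g\in G$. Let $\tilde a\in\Gamma(\widehat A)$ have compact support, and assume that its projection $a\in\Gamma(A)$ vanishes at $s(g)$ and $t(g)$. Then $L_{\tilde a}\Delta=[\Delta,\delta\tilde a]$ defines endomorphisms of $\der_g\W$ and of $\der_{1_{s(g)}}\W$, and $\Pi L_{\tilde a}=L_{\tilde a}\Pi$. If $\tilde a=f\tilde b$, with $f$ vanishing at $s(g)$ and $t(g)$, then
\begin{equation}\label{eq:L}
L_{f\tilde b}\Delta=\sigma(\Delta)(t^*f)\,\rD_{\tilde b}+\sigma(\Delta)(s^*f)\,\lD_{\tilde b}.
\end{equation}
\end{lemma}

\begin{proof}
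The symbol of $\delta\tilde a$ is the sum of the complete, commuting vector fields $\overrightarrow a$ and $\overleftarrow a$. So $\delta\tilde a$ generates a global flow $\phi_\varepsilon$ of automorphisms. The symbol vanishes at $g$ and at $1_{s(g)}$. Hence $\der\phi_\varepsilon$ acts on the two fibers, and $L_{\tilde a}$ generates this action, up to an overall sign. As $\Pi$ commutes with $\der\phi_\varepsilon$, it commutes with $L_{\tilde a}$. Formula \eqref{eq:L} follows from \eqref{eq:internal}.
\end{proof}

In the next two proofs, elements of fibers of $\widehat A$ are tacitly extended to compactly supported sections.

\begin{theorem}\label{thm:tensor}
Let $\dim M>0$. There is a natural structure $V_\bullet$ on $\der\W$ such that the inclusion $\End\W\subset\der\W$ extends to a simplicial map $\mathcal T_\bullet\to V_\bullet$ if and only if $\partial=0$.
\end{theorem}

\begin{proof}
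Suppose that $V_\bullet$ exists, and let $x\in M$. On $\End\W_{1_x}$ the projection $\Pi$ is computed in $\mathcal T_\bullet$, so
\[
(\Pi\Phi)(c,e)=(0,-\tilde s\Phi lc).
\]
Choose $f$ vanishing at $x$, and $\Delta\in\der_{1_x}\W$ with $\sigma(\Delta)(s^*f)=1$. Let $\psi\in\Hom(E_x,C_x)$. By \eqref{eq:internal} and \eqref{eq:L},
\[
(\Pi L_{f\psi}\Delta)(c,0)=(0,\partial\psi\partial c).
\]
On the other hand, $L_{f\psi}\Pi\Delta$ is a linear combination of $r\psi\tilde t$ and $l\psi\tilde s$, and both map $C_x$ into $C_x$. So $\partial\psi\partial=0$ for all $\psi$, which forces $\partial_x=0$.

Conversely, let $\partial=0$. Then $\Delta\mapsto-\tilde s\Delta l$ and $\Delta\mapsto\tilde t\Delta r$ are vector bundle morphisms $\der\W\to\Hom(C,E)$ extending the two faces of $\mathcal T_1$. Put $V_0=\Hom(C,E)$, with the degeneracy of $\mathcal T_\bullet$. Let an element of $V_n$ over $\gamma\in G^{(n)}$ be a compatible family of lifts of the vertices and the edges of $\gamma$. When $\partial=0$, the groupoid $G$ acts on $C$ and $E$, and the two faces over $g$ differ by the action of $g$. So such a family is given by one arbitrary vertex and, for each edge, a point of an affine space of constant dimension. Thus $V_\bullet$ is a simplicial vector bundle. It is natural, and taking vertices and edges defines the required map $\mathcal T_\bullet\to V_\bullet$.
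\end{proof}

One might hope for a natural structure unrelated to the tensor product. The next theorem shows how little is left.

\begin{theorem}\label{thm:nogo}
Assume that there is a point $x\in M$ where $\rho_x\neq0$ and $\partial_x$ is neither zero nor invertible. Then every natural structure on $\der\W$ has $V_0=0$. In particular, the symbol does not extend to a simplicial map to the nerve of $TG$, and some multiplicative derivations do not come from simplicial sections.
\end{theorem}

\begin{proof}
Let $\der^s$ be the bundle over $s^{-1}(x)$ of the derivations whose symbol is killed by $\dd s$. The formula
\[
\Lambda(\Delta)\chi_x=\tilde s\Delta(l\chi)
\]
defines a fiberwise surjective map $\Lambda:\der^s\to\Hom(C_x,E_x)$.

\emph{Step 1: $\Pi$ vanishes on $\ker\Lambda$ at $1_x$.} The arrows $g:x\to y$ with $y\neq x$ and $\partial_y\neq0$ accumulate at $1_x$, and $\ker\Lambda$ is a subbundle. So it is enough to prove the claim at such an arrow.

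Let $\tilde a$ vanish near $x$, with $a_y=0$. Then $L_{\tilde a}=0$ at $1_x$, so $\Pi$ kills the image of $L_{\tilde a}$ in $\der_g\W$. First take $\tilde a=f\tilde b$, with $f(y)=0$ and $\dd_yf\neq0$. By \eqref{eq:L}, $\Pi$ kills every $\rD_{\tilde b}$ at $g$. In particular it kills the endomorphisms $r\psi\tilde t$, which are the linear combinations of the $k\otimes\xi$ with $k\in\ker\tilde s$ and $\xi$ annihilating $\ker\tilde t$. Now take $\tilde a=\psi$. We find that $\Pi$ kills the commutator of such a $k\otimes\xi$ with any endomorphism of $\W_g$.

Since $\partial_y\neq0$, there is a pair $k_0,\xi_0$ as above with $\xi_0(k_0)=1$. For all $w\in\W_g$ and $\eta\in\W_g^*$,
\begin{align*}
[k\otimes\xi_0,k_0\otimes\eta]&=k\otimes\eta-\eta(k)\,k_0\otimes\xi_0,\\
[w\otimes\xi_0,k_0\otimes\xi]&=w\otimes\xi-\xi(w)\,k_0\otimes\xi_0 .
\end{align*}
So $\Pi$ kills all the $k\otimes\eta$ and all the $w\otimes\xi$. These span $\{\Phi\in\End\W_g:\tilde s\Phi l=0\}$. The $\rD_{\tilde b}$ lie in $\ker\Lambda$ by \eqref{eq:core}, and their symbols fill $\ker\dd s$. Hence $\Pi$ kills the whole of $\ker\Lambda$.

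From now on we work at $1_x$, and we write $\partial=\partial_x$.

\emph{Step 2: the symbols of the elements of $S_x$ are killed by $\dd s$ and $\dd t$.} There is a $\psi\in\Hom(E_x,C_x)$ with
\[
\partial\psi\partial=0,\qquad(\psi\partial,\partial\psi)\neq(0,0).
\]
Indeed, if $\ker\partial\neq0$, take $\psi$ with values in $\ker\partial$ and $\psi\partial\neq0$. Otherwise $\partial$ is not onto, and we take $\psi$ vanishing on $\im\partial$ with $\partial\psi\neq0$.

Let $\Delta\in S_x$ and $f(x)=0$. Put $\mu=\sigma(\Delta)(t^*f)$ and $\nu=\sigma(\Delta)(s^*f)$. The endomorphism
\[
\Phi=-L_{f\psi}\Delta=\mu\,r\psi\tilde t+\nu\,l\psi\tilde s
\]
lies in $S_x$, and $\Lambda(\Phi)=\nu\,\partial\psi\partial=0$. By Step 1, $\Phi=\Pi\Phi=0$. But \eqref{eq:units} gives
\[
\Phi(c,e)=\big(\mu\,\psi\partial c+(\mu-\nu)\psi e,\ \nu\,\partial\psi e\big).
\]
Hence $\mu=\nu$, and then $\mu=\nu=0$, as claimed.

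By Steps 1 and 2, $\Lambda$ maps $S_x$ isomorphically onto a subspace $\Sigma\subset\Hom(C_x,E_x)$.

\emph{Step 3: $\Sigma$ contains no non-zero element of the form $\partial\psi\partial$.} Let $\psi$ be arbitrary, and let $f(x)=0$. By Step 2, $L_{f\psi}$ vanishes on $S_x$, so $\Pi L_{f\psi}=L_{f\psi}\Pi=0$. Apply this to a derivation whose symbol is a vector $v\in T_xM$ with $v(f)=1$. We get $\Pi(\delta\psi)=0$, while $\Lambda(\delta\psi)=-\partial\psi\partial$. If $\Delta\in S_x$ has $\Lambda(\Delta)=\partial\psi\partial$, it follows from Step 1 that $\Delta=\Pi(\Delta+\delta\psi)=0$.

\emph{Step 4: $\Sigma=0$.} On the whole of $G$ we have $\delta\psi\circ l=-l\psi\partial$ and $\tilde s\circ\delta\psi=-\partial\psi\tilde s$. Hence
\[
\Lambda(L_\psi\Delta)=\partial\psi\Lambda(\Delta)-\Lambda(\Delta)\psi\partial .
\]
As $L_\psi$ preserves $S_x$, the space $\Sigma$ is invariant under all the maps $\Psi\mapsto\partial\psi\Psi-\Psi\psi\partial$.

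Suppose that $0\neq\Psi\in\Sigma$. If $\Psi$ does not vanish on $\ker\partial$, choose $\psi$ with values in $\ker\partial$ such that $\Psi\psi\partial\neq0$, and replace $\Psi$ by $\Psi\psi\partial\in\Sigma$. So we may assume that $\Psi$ vanishes on $\ker\partial$. If $\im\Psi\not\subset\im\partial$, choose $\psi$ vanishing on $\im\partial$ such that $\partial\psi\Psi\neq0$, and replace $\Psi$ by $\partial\psi\Psi\in\Sigma$. Now $\Psi$ is non-zero, vanishes on $\ker\partial$, and takes values in $\im\partial$. Such a map has the form $\partial\psi\partial$, contradicting Step 3.

Thus $S_x=0$, and $V_0=0$ because $M$ is connected. The symbol cannot be simplicial, since $\dd s\circ\sigma\neq0$. Finally, simplicial sections vanish along the units, whereas the identity of $\W$ is a multiplicative derivation.
\end{proof}

\begin{example}
For $\W=TG$ we have $\partial=\rho$. So Theorem \ref{thm:tensor} rules out a natural structure compatible with $\mathcal T_\bullet$ as soon as the anchor is non-zero. Theorem \ref{thm:nogo} applies as soon as the anchor is somewhere neither zero nor invertible, for instance to the compact transitive groupoid $SO(3)\ltimes S^2$. For this groupoid $\PP\W$ is smooth, by Remark \ref{rem:rank}.
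\end{example}

\subsection{The dual of the gauge algebroid}

We now prove the corrected form of the conjecture. We regard a derivation of $\W$ as a fiberwise linear function on $(\der\W)^*$, and we denote face maps by $d_i$.

\begin{theorem}\label{thm:dual}
Let $(\W\rightrightarrows E;G\rightrightarrows M)$ be any VB-groupoid. There is a higher VB-groupoid $\JJ_\bullet$ over $G$, natural with respect to isomorphisms of VB-groupoids, with the following properties.
\begin{enumerate}
\item $\JJ_0=\widehat A^*$ and $\JJ_1=(\der\W)^*$, and there is an exact sequence of simplicial vector bundles
\begin{equation}\label{eq:J}
0\longrightarrow(T^*G)^{(\bullet)}\longrightarrow\JJ_\bullet\longrightarrow\mathcal T_\bullet\longrightarrow0,
\end{equation}
which in degree $1$ is dual to $0\to\End\W\to\der\W\to TG\to0$.
\item A derivation $\Delta$ is multiplicative if and only if $\Delta\circ d_1=\Delta\circ d_0+\Delta\circ d_2$ on $\JJ_2$. The internal derivations are the coboundaries of the linear functions on $\JJ_0$.
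\item The order of $\JJ_\bullet$ is at most $2$. It is at most $1$ if and only if $C=0$ or $E=0$, and then $\JJ_\bullet$ is the nerve of the dual of the gauge VB-groupoid.
\end{enumerate}
\end{theorem}

The proof uses the following construction from \cite{CLS,MP}. Let $D$ be a double vector bundle over $N$, with sides $U,U'$ and core $Z$. A smooth function on the fiber of $D$ over a point of $N$ is \emph{bilinear} if it is homogeneous of degree $1$ for both scalar multiplications. In a decomposition of $D$, it is the sum of a bilinear form on $U\times U'$ and a linear form on $Z$. The duals of the spaces of bilinear functions therefore form a vector bundle $\mathsf L(D)\to N$, with an exact sequence
\begin{equation}\label{eq:LD}
0\longrightarrow Z\longrightarrow\mathsf L(D)\longrightarrow U\otimes U'\longrightarrow0 .
\end{equation}
This sequence is covariantly functorial in $D$. The evaluations at the points of $D$ span the fibers of $\mathsf L(D)$.

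\begin{proof}[Proof of Theorem \ref{thm:dual}]
\textit{i.)} The manifold $T^*\W$ is a double vector bundle over $G$, with sides $\W^*,\W$ and core $T^*G$ \cite{Mac}. Let $(y,w)$ be base and fiber coordinates on $\W$, with conjugate momenta $(p,\xi)$. One scalar multiplication rescales $(p,\xi)$, and the other rescales $(p,w)$. Thus the bilinear functions are exactly the pairings with the maps $X_\Delta$, and $\mathsf L(T^*\W)=(\der\W)^*$.

The graph $R\subset\W^3$ of $\tilde m$ is a vector subbundle over the graph $R_0\subset G^3$ of the multiplication of $G$. In adapted coordinates on $\W^3$ we have $R=\{y''=0,\ w''=0\}$, and its conormal bundle is
\[
N^*R=\{y''=0,\ w''=0,\ p'=0,\ \xi'=0\}.
\]
This is a double vector subbundle. Its sides are the annihilator of $R$ and $R$ itself, and its core is $N^*R_0$. Now change the sign of the third covector. We conclude that both scalar multiplications of $T^*\W$ are morphisms of the cotangent groupoid, and that the groupoids $\W^*$, $\W$ and $T^*G$ sit in it as subgroupoids.

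Each $D_n=(T^*\W)^{(n)}$ is then a closed submanifold of a double vector bundle, invariant under both scalar multiplications. By \cite{GR} it is a double vector bundle, and faces and degeneracies are morphisms of double vector bundles. Its sides are $(\W^*)^{(n)}$ and $\W^{(n)}$, and its core is $(T^*G)^{(n)}$. We define
\[
\JJ_n=\mathsf L(D_n).
\]
The construction is clearly natural. Sequence \eqref{eq:J} is \eqref{eq:LD}, with the sign of the last map reversed to account for $X_\Phi(w)=-(\Phi w)^\uparrow$. Finally, $D_0$ is the dual of $W\to E$, and the bilinear functions on it are the pairings with linear sections. So $\JJ_0=\widehat A^*$.

\textit{ii.)} Let $(\Delta_1,\Delta_2,\Delta_3)$ be derivations at $(g,h,gh)$. The fiber of $\JJ_2$ over $(g,h)$ is spanned by the points of $D_2$. Hence the function
\begin{equation}\label{eq:boundary}
\Delta_1\circ d_2+\Delta_2\circ d_0-\Delta_3\circ d_1
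\end{equation}
vanishes on that fiber if and only if $N^*R$ annihilates $(X_{\Delta_1},X_{\Delta_2},X_{\Delta_3})$, that is, if and only if the triple is multiplicative. This proves the first claim. For the second, the target of $\zeta\in T^*\W$ pairs with $\tilde a$ to give $\langle\zeta,\overrightarrow{\tilde a}\rangle$, and the source pairs with $\tilde a$ to give $-\langle\zeta,\overleftarrow{\tilde a}\rangle$. The difference is the function corresponding to $\delta\tilde a$.

\textit{iii.)} We first compute the horns of $\mathcal T_\bullet$ (compare \cite{dHT,Ro}). Fix $\gamma\in G^{(n)}$ and $k\in[n]$. A simplex of $\W^{(\bullet)}$ over $\gamma$ is freely determined by its $k$-th vertex and by the arrows from that vertex to the other ones. Splitting $\tilde s$ over each of these arrows gives decompositions
\[
\W_T=\bigoplus_{j\in T}U_j\qquad(k\in T\subset[n]),
\]
in which the restriction maps are the projections. Here $U_j$ is a fiber of $C$ for $j\neq k$. In the same way $\W^*_T=\bigoplus_{i\in T}U_i'$, where $U'_i$ is a fiber of $E^*$ for $i\neq k$. So
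\[
\mathcal T_T=\bigoplus_{i,j\in T}U_i'\otimes U_j .
\]
The space of $k$-horns contains one copy of $U_i'\otimes U_j$ if $\{i,j,k\}\neq[n]$, and none otherwise. Therefore the horn maps of $\mathcal T_\bullet$ are onto. They are injective for $n\geq3$, and for $n=2$ their kernel has dimension $2\rk C\rk E$.

The horn maps of $(T^*G)^{(\bullet)}$ are onto, and they are bijective for $n\geq2$. Passing to horns is left exact, so the snake lemma applies to \eqref{eq:J}. It shows that the horn maps of $\JJ_\bullet$ are onto and that, for $n\geq2$, their kernels are isomorphic to those of $\mathcal T_\bullet$. This gives the statements on the order.

If $C=0$ or $E=0$, then $\JJ_\bullet$ is the nerve of a VB-groupoid. By the discussion of \eqref{eq:boundary}, the graph of the multiplication of its dual consists of the multiplicative triples. So its dual is $\PP\W=\der\W$.
\end{proof}

\begin{remark}
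The higher VB-groupoid $\JJ_\bullet$ is always smooth, and it records the singularities of $\PP\W$ in its homotopy. Let $a,c,e$ be the ranks of $A,C,E$, let $m=\dim M$, and let $q=\dim\coker\kappa_x$. Then
\[
\rk\JJ_1=a+m+(c+e)^2,\qquad\rk\JJ_2=a+2m+(c+2e)(e+2c).
\]
By \eqref{eq:boundary}, the cokernel of $(d_0,d_1,d_2)$ over $(1_x,1_x)$ is dual to the space of multiplicative triples. By \eqref{eq:core}, this space has dimension $2(a+ce)+(m+c^2+e^2-ce+q)$. It follows that the kernel of $(d_0,d_1,d_2)$, which is the second homotopy group of the fiber of $\JJ_\bullet$ at $x$, has dimension $q$. So $\PP\W$ is smooth exactly when these homotopy groups have constant dimension.
\end{remark}

\begin{remark}
By construction, the fiberwise linear cochains on $\JJ_\bullet$ are the cochains on $T^*\W$ that are linear for both vector bundle structures. The latter compute the linear deformation cohomology of $\W$ \cite{LV,LP}. Thus $\JJ_\bullet$ plays for deformations of $\W$ the role that $T^*G$ plays for deformations of $G$.
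\end{remark}

\end{document}
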